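\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\LL{{\mathcal L}}
\def\DD{{\mathcal D}}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\Id{{\rm Id}}
\def\op{{\rm op}}
\def\tr{{\rm tr}}
\def\supp{{\rm supp}\,}
\def\sgn{{\rm sgn}\,}
\def\tn{\widetilde\nabla}
\def\inn{{\rm in}}
\def\out{{\rm out}}

\title[A comparison principle for surface hopping]{A comparison principle for surface hopping through avoided crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Egorov theorem of Fermanian Kammerer and Lasser for two-level Schr\"odinger systems with an avoided crossing. The microlocal normal form is replaced by a pointwise matrix inequality for one explicit test symbol. The estimate is uniform in the gap and needs no time average. For well prepared data the error is $\eps^{1/8}$ instead of $\eps^{1/32}$.
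\end{abstract}

\maketitle

\section{Introduction}

Let $\psi^\eps_t=U(t)\psi^\eps_0\in L^2(\R^d,\C^2)$ be the solution of
\begin{equation}\label{eq:schro}
i\eps\partial_t\psi^\eps_t=-\tfrac{\eps^2}{2}\Delta_q\psi^\eps_t+V(q)\psi^\eps_t,\qquad V=\alpha\,\Id+V_0.
\end{equation}
Here $V_0$ is a real symmetric trace-free $2\times2$ matrix, and $V$ is smooth and subquadratic: its derivatives of order at least two are bounded. We write $\lambda^+>\lambda^-$ for the eigenvalues, $\Pi^\pm$ for the eigenprojectors and $g=\lambda^+-\lambda^-$ for the gap. Where $g$ drops to the size $\sqrt\eps$, the two levels exchange mass at leading order.

For wave packets this exchange was analysed at avoided crossings in \cite{HJ,Rou}, and more recently at and near conical intersections in \cite{FGH,Cu}. The results for general $L^2$ data \cite{FG02,LT,FL08,FL17} rest on microlocal normal forms, see also \cite{CdV}. Our subject is the main theorem of \cite{FL17}, which treats avoided crossings uniformly in the size of the gap.

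\subsection{Wigner transforms}
We write $\op(A)$ for the semi-classical Weyl quantization of a matrix symbol $A(z)$, $z=(q,p)\in\R^{2d}$. The Wigner transform of $\psi$ is the continuous matrix function $W^\eps(\psi)$ determined by
\[
\int_{\R^{2d}}\tr\big(W^\eps(\psi)A\big)\,\d z=\langle\op(A)\psi,\psi\rangle .
\]
It obeys $|W^\eps(\psi)|\le C\eps^{-d}\|\psi\|^2$. The quantities to be approximated are its diagonal parts $w^\eps_\pm(\psi)=\tr(\Pi^\pm W^\eps(\psi))$.

\subsection{Surface hopping}
In the surface hopping approximation, $w^\eps_\pm$ is carried by the Hamiltonian flow $\Phi^t_\pm$ of $\Lambda^\pm=\frac12|p|^2+\lambda^\pm$. At a small minimum of the gap, a trajectory changes level with the Landau--Zener probability. Fermanian Kammerer and Lasser justify this for the following potentials.

\begin{definition}[\cite{FL17}]\label{def:avoided}
The potential $V$ has an avoided crossing in the open set $\Omega\subset\R^d$ if $g$ has a minimum $\delta>0$ on $\Omega$, and there are coordinates $y=(s,y')\in\R\times\R^{d-1}$ on $\Omega$ in which the set $S_0=\{g=\delta\}$ is given by $s=0$ and
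\[
V_0(y)=sV_1(y)+V_2(y'),\qquad V_1(y)\ \text{invertible}.
\]
\end{definition}

It is understood that the chart and its inverse have bounded derivatives, and that $\Omega$ contains the coordinate segment from each of its points $y$ to $(0,y')$. The linear independence of $V_1$ and $V_2$, also asked for in \cite{FL17}, will not be needed as an assumption.

\subsection{Aim and organisation of the paper}
The proof in \cite{FL17} embeds $V$ in a family with a conical intersection, constructs symplectic coordinates in space-time, and quantizes them by Fourier integral operators. It then conjugates twice more, transfers the hopping process to the new coordinates, and applies the operator-valued Landau--Zener formula of \cite{FG03}. We know of no other proof for general data.

The proof below uses none of these steps. It stays in the variables $(q,p)$ and works with the operator
\begin{equation}\label{eq:D}
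\DD A=\partial_tA+\frac i\eps[V,A]+p\cdot\nabla_qA-\frac12\big(\nabla V\cdot\nabla_pA+\nabla_pA\cdot\nabla V\big).
\end{equation}
If $\DD Q$ is almost nonpositive as a Hermitian matrix, then the expectation value of $Q$ almost decreases in time. We take
\[
Q=A+\mu^{-1}(\Id-B),\qquad 0<\mu\le1.
\]
The symbol $A$ is the observable transported by the hopping process, joined across the crossing by a solution of a $2\times2$ ordinary differential equation. The symbol $B$ is a cut-off to the states that the process can reach. The only large term in $\DD A$ involves the level on which nothing arrives, and the penalty $\Id-B$ produces a negative term that absorbs it. We import only the boundedness and composition theorems of the Weyl calculus.

Several ingredients are classical. The operator \eqref{eq:D} is that of the quantum-classical Liouville equation \cite{KC}. Related equations for the full Wigner matrix appear in \cite{CJLM}, and a dual matrix Liouville equation is used for the Dirac equation in \cite{GM}. Matching an adiabatic solution to a Landau--Zener solution is the method of \cite{HJ}. The off-diagonal corrector is the usual one of adiabatic theory, used also in the appendix of \cite{FL17}, and arguing with the sign of a commutator goes back to \cite{Ho}. What we add is the symbol $Q$ and the reduction of the theorem to an inequality for it.

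Section~\ref{sec:result} states the theorem. Section~\ref{sec:classical} bounds the classical quantities uniformly in $\delta$, and Section~\ref{sec:comparison} proves the comparison principle. Section~\ref{sec:solutions} provides the two local solutions, which are joined in Section~\ref{sec:proof}. The appendix derives the Landau--Zener formula for the ordinary differential equation.

\section{The Egorov theorem}\label{sec:result}

Throughout we put
\[
h=\eps^{1/8},\qquad \ell=h^3=\eps^{3/8},\qquad v(q,p)=p\cdot\nabla s(q)\quad(q\in\Omega).
\]

\subsection{The random trajectories}
We recall the process of \cite{FL17}. A path on level $\pm$ follows $\Phi^t_\pm$ until it meets
\[
\Sigma_\eps=\{(q,p):\ g(q)\le\ell,\ p\cdot\nabla g(q)=0\}.
\]
There it either continues, or jumps to the point $J_\pm(q,p)$ on level $\mp$, the jump having probability $T_\eps(q,p)$:
\[
J_\pm(q,p)=\Big(q,\,p\pm\frac{g(q)}{|p|^2}\,p\Big),\qquad
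T_\eps(q,p)=\exp\Big(-\frac{\pi}{4\eps}\,\frac{g(q)^2}{|\det(p\cdot\nabla V_0(q))|^{1/2}}\Big).
\]

\subsection{The semigroup}
For a pair $a=(a_+,a_-)$ of bounded functions, $(\LL^t_\eps a)_\pm(z)$ is the expected value of $a$ at time $t$ for the path started at $z$ on level $\pm$. We set
\[
(w^\eps(\psi),a)=\sum_\pm\int w^\eps_\pm(\psi)\,a_\pm\,\d z,\qquad
(\LL^t_\eps w^\eps(\psi),a)=(w^\eps(\psi),\LL^t_\eps a).
\]
A jump raises the energy $\Lambda^\pm$ by $g^2/(2|p|^2)$. Hence $|\dot q|=|p|\le C(1+|q|)$ along every path that ends in a given compact set. For compactly supported $a$ and bounded $t$, the support of $\LL^t_\eps a$ therefore lies in a fixed ball.

\subsection{The result}
Fix $T>0$, $C_0>0$ and a closed set $K\subset\R^{2d}$, and write $K_L=K\cap\{|z|\le L\}$.

\subsubsection*{Trajectories (H)}
For each $L$ there is $c>0$ such that every path starting, on either level, within distance $c$ of $K_L$ has the following properties during the time $[0,T+c]$.
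\begin{itemize}
\item[(H1)] Whenever $g(q)<c$, we have $q\in\Omega$, ${\rm dist}(q,\partial\Omega)\ge c$ and $|v(q,p)|\ge c$.
\item[(H2)] The path meets $\Sigma_\eps$ at most once.
\end{itemize}
Only one value of $L$ is used. It is determined by $T$, the support of the observable and the bounds on $V$.

\subsubsection*{Observables (O)}
The functions $a_\pm\in\mathcal C^\infty_c(\R^{2d})$ vanish in some neighbourhood of $S_0$, however small. At points of their support with $q\notin\Omega$ we have $g\ge\ell$.

\subsubsection*{Initial data}
We measure the data by
\[
M_S=\int_{\{{\rm dist}(q,S_0\cap\Omega)<C_0\}}|W^\eps(\psi^\eps_0)|\,\d z,\qquad
M_K=\int_{\R^{2d}\setminus K}|W^\eps(\psi^\eps_0)|\,\d z .
\]

\begin{theorem}\label{thm}
Let $V$ have an avoided crossing with $\delta\in\,]0,1]$, and assume {\rm(H)} and {\rm(O)}. If $0<\eps\le1$, $\|\psi^\eps_0\|\le1$ and $M_K\le1$, then for all $t\in[0,T]$
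\begin{equation}\label{eq:main}
\big|\big(w^\eps(\psi^\eps_t)-\LL^t_\eps w^\eps(\psi^\eps_0),a\big)\big|
\le C\Big(\eps^{1/8}+\min_\pm\|\Pi^\pm\psi^\eps_0\|+M_S+M_K^{1/2}\Big).
\end{equation}
The constant depends on $d,T,c,C_0$, on the radius of $\supp a$, on finitely many bounds for $V$, $a$, the chart and their derivatives, and on a lower bound for $|\det V_1|$. It does not depend on $\eps$ or $\delta$.
\end{theorem}

The main theorem of \cite{FL17} is the case in which $K$ is the support of $W^\eps(\psi^\eps_0)$, so that $M_K=0$, while $M_S$ and one of the norms $\|\Pi^\pm\psi^\eps_0\|$ are $O(\eps^{1/32})$. Integrating \eqref{eq:main} against $\chi\in\mathcal C^\infty_c([0,T])$ gives its conclusion
\[
\Big|\int_0^T\chi(t)\big(w^\eps(\psi^\eps_t)-\LL^t_\eps w^\eps(\psi^\eps_0),a\big)\,\d t\Big|\le C\eps^{1/32}.
\]
For better prepared data we obtain the rate $\eps^{1/8}$, which \cite{FL17} anticipates under additional derivative bounds.

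\begin{remark}
Assumptions (A0) and (A2) of \cite{FL17} say that trajectories from the support have their gap minima in $S_0\cap\Omega$, stay away from tangency, and pass a minimum only once. As in \S5.3 of that paper, the branch created by a jump counts as part of the trajectory. The margins in these conditions are left implicit there, and (H) names them by the single number $c$. A stable form of (A2) already rules out tangency, since arbitrarily near a tangent trajectory there are trajectories that meet $S_0$ twice. A tail of the data that violates (H) is nevertheless allowed in \eqref{eq:main}, at the cost of the square root of its mass. Condition (O) is (A1), together with the consequence drawn from it at the start of \S5 of \cite{FL17} that $a$ is supported away from small gaps.
\end{remark}

From now on the time in \eqref{eq:main} is called $t_1$. We may take $a$ real with $|a_\pm|\le1$. We may also take $\eps$ small, because otherwise the bound on $W^\eps$ suffices. We treat the case where the minimum is $\|\Pi^-\psi^\eps_0\|$; for the other case, exchange the labels $+$ and $-$. All constants are uniform in the sense of the theorem, and estimates on functions of $z$ are meant on bounded sets.

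\section{Classical transport}\label{sec:classical}

\subsection{The geometry of the crossing}
The real symmetric trace-free matrices form a Euclidean plane, with $|M|^2=|\det M|$ and $g=2|V_0|$. Since $\Pi^\pm=\frac12(\Id\pm V_0/|V_0|)$, homogeneity gives
\begin{equation}\label{eq:hom}
|\partial_q^\beta\Pi^\pm|+|\partial_q^\beta\nabla\lambda^\pm|\le C_\beta\, g^{-|\beta|}.
\end{equation}
Derivatives along $S_0$ behave better.

\begin{lemma}\label{lem:geom}
In $\Omega$ we have $V_1(0,y')\perp V_2(y')$, $|\partial^\gamma V_2|\le C_\gamma\delta$, $|s|\le Cg$, and
\begin{equation}\label{eq:tang}
|\partial_s^k\partial_{y'}^\gamma\Pi^\pm|+|\partial_s^k\partial_{y'}^\gamma\nabla\lambda^\pm|\le C_{k,\gamma}\,g^{-k}.
\end{equation}
Moreover $g^2=\delta^2+s^2G$, where $G=4|V_1|^2+O(\delta)$ has bounded derivatives.
\end{lemma}

\begin{proof}
The matrix $V_1=\int_0^1\partial_sV_0(rs,y')\,\d r$ has bounded derivatives. At $s=0$ we have $g=\delta$ and $\partial_sg^2=0$, that is, $|V_2|=\delta/2$ and $V_1\perp V_2$. So $V_2$ is $\pm\delta/2$ times the unit vector $V_1(0,y')/|V_1(0,y')|$ turned by a right angle, which bounds its derivatives. Expanding $4|sV_1+V_2|^2$ gives the formula for $g^2$. Next, $2|s||V_1|\le g+\delta\le2g$. Consequently $|\partial^\gamma_{y'}V_0|\le C(|s|+\delta)\le Cg$, and \eqref{eq:tang} follows from the chain rule and homogeneity.
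\end{proof}

Let $\mathcal O$ be the open $c$-neighbourhood of $K_L$. A path is \emph{admissible} if it starts in $\mathcal O$, on either level, at a time in $]-c,0]$, and is followed at most up to time $t_1$. Let $\mathcal Z$ be the set of points satisfying the conclusion of (H1) and lying in a fixed ball that contains all admissible paths.

If $\delta>\ell$, admissible paths stay in $\{g>\ell\}$ and never jump. If $\delta\le\ell$, we call \emph{layer} the set of points with $g\le3\ell$ at distance $O(\ell)$ from $\mathcal Z$. In the layer,
\[
p\cdot\nabla g^2=s\,(2Gv+s\,p\cdot\nabla G)
\]
has the sign of $sv$. Thus $\Sigma_\eps=\{s=0\}$ there, and it separates the \emph{incoming} side $p\cdot\nabla g<0$ from the \emph{outgoing} side $p\cdot\nabla g>0$. Also $|s|$ is comparable to $\ell$ where $2\ell\le g\le3\ell$.

On $s=0$ we have $p\cdot\nabla V_0=vV_1+O(\delta)$. Since $r^k\e^{-r}$ is bounded for $r\ge0$, the function $T_\eps$ has bounded derivatives in $(y',p)$ there, and
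\begin{equation}\label{eq:T}
T_\eps=\e^{-\pi\nu^2}+O(\delta),\qquad \nu^2=\frac{\delta^2}{4\eps|v||V_1|}.
\end{equation}
The maps $J_\pm$ are injective there and move points by $O(\delta)$. They and their inverses have bounded derivatives.

\subsection{Uniform regularity}
Put $X_\pm=\partial_t+p\cdot\nabla_q-\nabla\lambda^\pm\cdot\nabla_p$ and $x=(t,y',p)$. We call a function $f(t,z)$ \emph{tame} at a point of an admissible path if there
\[
|\partial^\gamma_{t,z}f|\le C_\gamma\quad\text{in case }g\ge c,\qquad
|\partial_x^\gamma f|\le C_\gamma\quad\text{in case }g<c,
\]
for all $\gamma$, with uniform constants.

\begin{lemma}\label{lem:tame}
Let $f$ be smooth and solve $X_\pm f=r$ near an arc of an admissible path on level $\pm$, where $r$ and its derivatives are bounded. If $f$ is tame at one point of the arc, then it is tame along the whole arc, and there
\begin{equation}\label{eq:tame}
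|\nabla_qf|\le C,\qquad |\partial_q^\beta\partial^\gamma_{t,p}f|\le C_{\beta,\gamma}\,g^{-|\beta|}.
\end{equation}
\end{lemma}

\begin{proof}
Where $g\ge c/2$, the coefficients of $X_\pm$ have bounded derivatives. Differentiating the equation and using Gronwall's lemma propagates bounds on all derivatives of $f$.

Where $g<c$, we divide by $v$ and obtain $\partial_sf+Y\cdot\nabla_xf=r/v$, with $|\partial_s^k\partial_x^\gamma Y|\le Cg^{-k}$ by \eqref{eq:tang}. Differentiating in $x$ only, Gronwall's lemma with $s$ as time propagates bounds on the derivatives $\partial_x^\gamma f$. By induction the equation then gives $|\partial_s^k\partial_x^\gamma f|\le Cg^{1-k}$ for $k\ge1$. This proves \eqref{eq:tame}, and shows that the two kinds of bounds are equivalent where $c/2\le g<c$. The arc crosses that zone a bounded number of times, since its speed is bounded.
\end{proof}

\subsection{The transported functions}\label{sec:functions}
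The superscripts ``in'' and ``out'' denote one-sided limits on $s=0$. They are functions of $x$.

\subsubsection*{The observable}
Let $u(t)=\LL_\eps^{t_1-t}a$. Near admissible paths and off $\Sigma_\eps$, the functions $u_\pm$ are smooth, by transversality and because $a$ vanishes near $S_0$. They satisfy $|u_\pm|\le1$ and
\begin{equation}\label{eq:u}
X_\pm u_\pm=0,\qquad u_\pm^\inn=(1-T_\eps)\,u_\pm^\out+T_\eps\,u_\mp^\out\circ J_\pm .
\end{equation}
By Taylor's formula, every derivative of $a_\pm$ is $O(|s|^k)=O(g^k)$ in $\Omega$, for every $k$. At $t=t_1$ we have $\partial_t^ju_\pm=(\partial_t-X_\pm)^ja_\pm$, so \eqref{eq:hom} shows that $u_\pm$ is tame at that time. By Lemma~\ref{lem:tame} and \eqref{eq:u}, it is tame along all admissible paths.

\subsubsection*{The cut-off}
Take $\varphi_0\in\mathcal C^\infty_c(\mathcal O,[0,1])$ equal to $1$ within distance $c/2$ of $K_L$. Take $\rho\in\mathcal C_c^\infty(]-t_0,0[)$ nonnegative with integral $1$, where $t_0<c$ is a small constant. Define $b_+$ by
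\[
X_+b_+=\rho(t)\varphi_0(z),\qquad b_+=0\quad\text{for }t\le-t_0 .
\]
Then $0\le b_+\le1$, the support of $b_+$ is covered by admissible paths, and $b_+(0,\cdot)=1$ within distance $c/3$ of $K_L$.

If $\delta>\ell$, put $b_-=0$. Otherwise let $b^0(x)$ be the restriction of $b_+$ to $s=0$. On each minus arc born by a jump from a point $x\in\supp b^0$, let $b_-$ have the constant value $b^0(x)$, and put $b_-=0$ elsewhere. By (H2) these arcs do not return to $\Sigma_\eps$. So $b_-$ is well defined and smooth off $\Sigma_\eps$, and its incoming limit is zero. By Lemma~\ref{lem:tame}, $b_+$ and $b_-$ are tame.

\subsubsection*{Their product}
Let $f_\pm=b_\pm u_\pm$. For $0\le t\le t_1$ and off $\Sigma_\eps$, the functions $b_\pm$ and $f_\pm$ are annihilated by $X_\pm$ and satisfy \eqref{eq:tame}. For $\delta\le\ell$ put
\[
F_+=b^0\,u_+^\out,\qquad F_-=b^0\,(u_-^\out\circ J_+).
\]
We view $b^0$ and $F_\pm$ as functions on the layer that do not depend on $s$, extended by zero outside $\Omega$. Their derivatives are bounded and $|F_\pm|\le b^0$. By \eqref{eq:u} and the first bound in \eqref{eq:tame}, the following values are attained in the layer up to $O(\ell)$:
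\begin{equation}\label{eq:table}
\begin{array}{l|cccc}
 & b_+ & b_- & f_+ & f_-\\ \hline
\text{outgoing side} & b^0 & b^0 & F_+ & F_-\\
\text{incoming side} & b^0 & 0 & (1-T_\eps)F_++T_\eps F_- & 0
\end{array}
\end{equation}
Here and below, $T_\eps$ is evaluated at $(0,y',p)$.

\section{A comparison principle}\label{sec:comparison}

\subsection{Symbols}
In the dilated variables $Z=(h^{-5}q,h^{-2}p)$ the gradient is $\tn=(h^5\nabla_q,h^2\nabla_p)$. Since $\eps=h^5h^2h$, a unitary dilation turns $\op$ into the Weyl quantization in $Z$ with parameter $h$.

A \emph{weight} is a function $w>0$ with $w(Z)\le C(1+|Z-Z'|)^kw(Z')$. We write $A\in S(w)$ if $|\tn^jA|\le C_jw$ for all $j$. We use two standard facts \cite[Theorems 4.18 and 4.23]{Zw}.
\begin{itemize}
\item If $A\in S(1)$, then $\op(A)$ is uniformly bounded on $L^2$.
\item If $A\in S(w_1)$ and $B\in S(w_2)$, then $\op(A)\op(B)=\op(A\#B)$. The Moyal expansion $A\#B=AB+\frac{\eps}{2i}\{A,B\}+\cdots$, stopped after $j$ terms, has its remainder in $h^jS(w_1w_2)$.
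\end{itemize}
We call $A$ \emph{slow of size $w$} if $|\partial_q^\beta\partial_p^\gamma A|\le C_{\beta,\gamma}\,w\,\ell^{-|\beta|}$. Then $A\in S(w)$ and $\tn A\in h^2S(w)$. For example, $\mathbf a=a_+\Pi^++a_-\Pi^-$ is slow of size $1$, by (O), \eqref{eq:hom} and the flatness of $a_\pm$ at $S_0$.

Fix a smooth compactly supported $\kappa(z)$, equal to $1$ in a fixed neighbourhood of $\mathcal Z$ and supported in $\{q\in\Omega,\ |v|\ge c/2\}$. Put
\[
m=1+\kappa^2\,\frac{\ell}{\ell^2+s^2}.
\]
Thus $m=1+n^2$ with $n$ slow of size $h^{-3/2}$, so that $\tn n\in S(1)$. It follows that every power $m^k$, $k\in\R$, is a weight and belongs to $S(m^k)$. In the layer, $m$ is comparable to $h^{-3}$.

\subsection{Positivity}
We need the following form of the sharp G\aa rding inequality. Its proof is the usual one by coherent states.

\begin{lemma}\label{lem:garding}
Let $w=1$ or $w=m$. If $E\in h^{-1}S(w)$ is Hermitian, $\tn E\in S(w)$ and $E\le0$, then $\op(E)\le Ch\,\op(w)$.
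\end{lemma}

\begin{proof}
Let $\overline E$ be the convolution of $E$ with $(\pi h)^{-d}\e^{-|Z|^2/h}$. Each translate of this Gaussian quantizes to a positive multiple of the projector onto a coherent state. Hence $\op(\overline E)\le0$. The Gaussian is even, so Taylor's formula gives $E-\overline E=hE_1$ with $E_1\in S(w)$.

Let $Y=\op(w^{-1/2})$. Then $Y\op(w)Y=1+O(h)$ and $Y\op(E_1)Y=O(1)$, so $Y\op(Cw-E_1)Y\ge0$ for large $C$. Finally $Y$ is onto, because $Y\op(w^{1/2})=1+O(h)$.
\end{proof}

\subsection{Supersolutions}

\begin{proposition}\label{prop:comparison}
Let $h\le\mu\le1$. Let $Q(t)$, $0\le t\le t_1$, be a smooth family of Hermitian symbols, equal to a constant multiple of $\Id$ outside a fixed ball. Suppose that
\[
Q\in h^{-1}S(1),\qquad \tn\DD Q\in S(m),\qquad \DD Q\le C\mu\,m .
\]
Then $U(t_1)^*\op(Q(t_1))U(t_1)\le\op(Q(0))+C'\mu$.
\end{proposition}

\begin{proof}
We first claim that, under the sole condition $Q\in h^{-1}S(1)$,
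\begin{equation}\label{eq:heis}
\frac{\d}{\d t}\,U(t)^*\op(Q)U(t)=U(t)^*\op(\DD Q)U(t)+O(h^3).
\end{equation}
We may subtract the constant and take $Q$ compactly supported. The Laplacian contributes exactly $p\cdot\nabla_qQ$. For the potential, expand $\frac i\eps(V\#Q-Q\#V)$, using the weights $(1+|q|^2)^{\pm1}$. The terms of order $0$ and $1$ are those in \eqref{eq:D}. A term of order $k\ge2$ is built from $\eps^{k-1}\partial_q^kV\,\partial_p^kQ$ and lies in $h^{6k-9}S(1)\subset h^3S(1)$. So does the remainder after twelve terms. This proves \eqref{eq:heis}.

The scalar symbol $\kappa^2v^{-1}\arctan(s/\ell)$ belongs to $S(1)$, and $\DD$ maps it into $m+S(1)$. Integrating \eqref{eq:heis} for this symbol gives
\begin{equation}\label{eq:kato}
\int_0^{t_1}U(t)^*\op(m)U(t)\,\d t\le C .
\end{equation}
This expresses that the solution spends only a time $O(\ell)$ in the layer.

Lemma~\ref{lem:garding}, applied to $\DD Q-C\mu m$, gives $\op(\DD Q)\le C''\mu\,\op(m)$. Now integrate \eqref{eq:heis} and use \eqref{eq:kato}.
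\end{proof}

\section{The two local solutions}\label{sec:solutions}

\subsection{Outside the layer}
Write $\DD=\frac i\eps[V,\cdot\,]+\DD_0$. For the functions of \S\ref{sec:functions} set
\[
\mathbf f=f_+\Pi^++f_-\Pi^-,\qquad
\mathbf f^\sharp=\mathbf f+i\eps g^{-2}[V_0,\DD_0\mathbf f],
\]
and define $\mathbf b$ and $\mathbf b^\sharp$ in the same way. These symbols are Hermitian.

\begin{lemma}\label{lem:outer}
On $\{g>\ell\}$, the symbols $\mathbf f$, $\mathbf f^\sharp-\mathbf f$ and $\DD\mathbf f^\sharp$ are slow of sizes $1$, $h^2$ and $h^2m$, respectively. The same holds for $\mathbf b$.
\end{lemma}

\begin{proof}
The derivatives of $\Pi^\pm$ are off-diagonal, and $\Pi^\pm(\nabla V)\Pi^\pm=(\nabla\lambda^\pm)\Pi^\pm$. So the diagonal blocks of $R=\DD_0\mathbf f$ are $(X_\pm f_\pm)\Pi^\pm=0$. Therefore $[V,[V_0,R]]=g^2R$. Since $[V,\mathbf f]=0$, we obtain
\[
\DD\mathbf f^\sharp=R-R+\DD_0(\mathbf f^\sharp-\mathbf f).
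\]
By \eqref{eq:hom} and \eqref{eq:tame},
\[
R=O(g^{-1}),\qquad \mathbf f^\sharp-\mathbf f=O(\eps g^{-2}),\qquad \DD\mathbf f^\sharp=O(\eps g^{-3}),
\]
and each $q$-derivative costs one more factor $g^{-1}$. Now $\eps\ell^{-2}=h^2$, and $g^{-3}\le C\ell^{-2}m$ on the support. Indeed, either $g\ge c$, or else $\kappa=1$ by (H1) and $\ell^2+s^2\le Cg^2$.
\end{proof}

\subsection{Inside the layer}
Let $\delta\le\ell$. Put $v^0=v|_{s=0}$ and $V_{\rm lin}=sV_1(0,y')+V_2(y')$. For fixed $(y',p)$, define the rank one orthogonal projector $P(s,y',p)$ by
\begin{equation}\label{eq:P}
v^0\partial_sP+\frac i\eps[V_{\rm lin},P]=0,\qquad P=\Pi^+\quad\text{at }s=\ell\,\sgn v^0 .
\end{equation}

\begin{lemma}\label{lem:inner}
In the layer, $P\in S(1)$ and $\DD P\in h^{-2}S(1)$. Where $2\ell\le g\le3\ell$,
\begin{align*}
P&=\Pi^++O(h)&&\text{on the outgoing side},\\
\tr(P\Pi^+)&=1-T_\eps+O(h)&&\text{on the incoming side}.
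\end{align*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:geom}, the generator $V_{\rm lin}/(\eps v^0)$ and its derivatives in $(y',p)$ are $O(\ell/\eps)=O(h^{-5})$, and the derivatives of the initial value are bounded. The evolution is unitary and takes place on an interval of length $O(\ell)$. By Duhamel's formula, each derivative of $P$ in $(y',p)$ therefore costs a factor $\ell^2/\eps=h^{-2}$. By the equation, each derivative in $s$ costs $h^{-5}$. Thus $P\in S(1)$.

Subtracting \eqref{eq:P} from $\DD P$ leaves
\[
(v-v^0)\partial_sP+\frac i\eps[V_0-V_{\rm lin},P]
\]
and terms linear in $\nabla_{y',p}P$ with coefficients in $S(1)$. All of these lie in $h^{-2}S(1)$, since $v-v^0\in\ell S(1)$ and $V_0-V_{\rm lin}\in\ell^2S(1)$.

Put $\tau=s\,\sgn(v^0)\,(|V_1(0,y')|/\eps|v^0|)^{1/2}$. As $V_1(0,y')\perp V_2(y')$, an orthogonal change of basis, independent of $s$, turns \eqref{eq:P} into
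\begin{equation}\label{eq:LZ}
\partial_\tau P+i[H,P]=0,\qquad H(\tau)=\begin{pmatrix}\tau&\nu\\ \nu&-\tau\end{pmatrix},
\end{equation}
with $\nu$ as in \eqref{eq:T}. Where $|s|$ is comparable to $\ell$, $|\tau|$ is comparable to $h^{-1}$. There the positive eigenprojector $\Pi$ of $H$ is $\Pi^++O(\ell)$, because $V_0-V_{\rm lin}=O(s^2)$.

Let $P_\infty$ be the solution given by Proposition~\ref{prop:LZ}. For rank one orthogonal projectors on $\C^2$ we have $|P_\infty-\Pi|^2=1-\tr(P_\infty\Pi)$. So $P_\infty=\Pi^++O(h)$ at the outgoing points considered, including the initial point of \eqref{eq:P}. By unitarity, $P=P_\infty+O(h)$ for all $s$. Both assertions now follow from Proposition~\ref{prop:LZ} and \eqref{eq:T}.
\end{proof}

\section{The proof of the theorem}\label{sec:proof}

\subsection{The test symbol}
Let $\eta_0$ be smooth and nonincreasing, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty[$. Put $\eta=\eta_0(g/\ell)$ if $\delta\le\ell$. If $\delta>\ell$, put $\eta=0$, so that all terms belonging to the layer are absent. With $N=F_+P+F_-(\Id-P)$, define
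\begin{gather*}
A=(1-\eta)\,\mathbf f^\sharp+\eta N,\qquad B=(1-\eta)\,\mathbf b^\sharp+\eta\,b^0\,\Id,\\
Q=A+\mu^{-1}(\Id-B),\qquad \mu=\max\big(h,\|\Pi^-\psi_0^\eps\|,M_K^{1/2}\big)\le1 .
\end{gather*}
The symbols $A$ and $B$ are supported in a fixed ball, $A\in S(1)$, and $B$ is slow of size $1$.

\subsection{The differential inequality}
Since $\eta$ is a scalar function of $q$,
\begin{align*}
\DD A&=(1-\eta)\DD\mathbf f^\sharp+\eta\,\DD N+(p\cdot\nabla\eta)(N-\mathbf f^\sharp),\\
\DD B&=(1-\eta)\DD\mathbf b^\sharp+\eta\,\DD b^0+(p\cdot\nabla\eta)(b^0-\mathbf b^\sharp).
\end{align*}
Recall that $m$ is comparable to $h^{-3}=\ell^{-1}$ in the layer. By Lemmas~\ref{lem:outer} and~\ref{lem:inner}, the first two terms of $\DD A$ lie in $hS(m)$, and those of $\DD B$ are slow of size $h^2m$. The last terms are, respectively, in $S(m)$ and slow of size $m$. As $\mu\ge h$, it follows that $\tn\DD Q\in S(m)$ and
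\[
\DD Q=(p\cdot\nabla\eta)\,E+O(hm),\qquad E=N-\mathbf f-\mu^{-1}(b^0-\mathbf b).
\]
It remains to examine $E$ where $2\ell\le g\le3\ell$, by means of the table \eqref{eq:table} and Lemma~\ref{lem:inner}.

On the outgoing side, $E=O(h)$. On the incoming side $p\cdot\nabla\eta\ge0$, and
\[
E=N_1-\mu^{-1}b^0\,\Pi^-+O(h),\qquad N_1=N-\big((1-T_\eps)F_++T_\eps F_-\big)\Pi^+ .
\]
Here $|N_1|\le2b^0$, and the Landau--Zener formula gives $\Pi^+N_1\Pi^+=O(h)$. For a unit vector $\xi\in\C^2$ we therefore have
\[
\langle N_1\xi,\xi\rangle\le Ch+4b^0|\Pi^-\xi|\le Ch+4\mu+\mu^{-1}b^0|\Pi^-\xi|^2 .
\]
The penalty cancels the last term, so $E\le C\mu$. We have shown that $\DD Q\le C\mu m$, and Proposition~\ref{prop:comparison} applies to $Q$.

\subsection{The final time}
At $t=t_1$ we have $f_\pm=b_\pm a_\pm$ and $N=0$. Moreover
\[
b_\pm a_\pm+\mu^{-1}(1-b_\pm)\ge a_\pm,\qquad \eta\,b^0\mathbf a=O(\ell),
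\]
and the correctors contribute $O(h^2/\mu)=O(h)$. Hence $\mathbf a\le Q(t_1)+Ch$ pointwise. By Lemma~\ref{lem:garding} with $w=1$, we get $\op(\mathbf a)\le\op(Q(t_1))+Ch$. Together with Proposition~\ref{prop:comparison}, this yields
\begin{equation}\label{eq:operator}
U(t_1)^*\op(\mathbf a)U(t_1)\le\op(Q(0))+C\mu .
\end{equation}

\subsection{Removing large positions and momenta}
Let
\[
\zeta(t,z)=\zeta_0\big(\log(1+|z|^2)+kt\big),
\]
where $\zeta_0$ is smooth and decreases from $1$ to $0$ on a bounded interval. Since $|\nabla V|\le C(1+|q|)$, we have $\DD\zeta^2\le0$ if $k$ is large. We place the interval so that $\zeta(t)=1$ near $\supp a$ for $t\le T$. Let $\theta\in\mathcal C^\infty_c(\R^{2d},[0,1])$ be equal to $1$ near $\supp\zeta(0)$ and on $\supp u(0)$. The radius $L$ in (H) is chosen so that $\supp\theta\subset\{|z|\le L\}$; the choices in this paragraph do not involve $c$ or $Q$.

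Proposition~\ref{prop:comparison}, applied to $h^{-1}\zeta^2$ with $h$ in place of $\mu$, gives
\[
U(t_1)^*\op(\zeta(t_1))^2\,U(t_1)\le\op(\zeta(0)^2)+Ch^2 .
\]
Now $\op(\zeta(0)^2)(1-\op(\theta))=O(h^2)$ and $\op(\mathbf a)(1-\op(\zeta(t_1)))=O(h)$. It follows that
\[
\op(\mathbf a)\,U(t_1)\,(1-\op(\theta))=O(h).
\]
We may thus test \eqref{eq:operator} on $\op(\theta)\psi^\eps_0$ instead of $\psi_0^\eps$. The first order terms in $\theta\#Q(0)\#\theta$ cancel, so this symbol is $\theta^2Q(0)$ modulo $hS(1)$. With $W=W^\eps(\psi^\eps_0)$ and $\mathbf u=u_+(0)\Pi^++u_-(0)\Pi^-=\theta^2\mathbf u$, we arrive at
\begin{equation}\label{eq:last}
\big(w^\eps(\psi^\eps_{t_1})-\LL^{t_1}_\eps w^\eps(\psi^\eps_0),a\big)\le\int\tr\big(W\,\theta^2(Q(0)-\mathbf u)\big)\,\d z+C\mu .
\end{equation}

\subsection{The initial time}
Let $\varphi_1$ be a smooth cut-off, equal to $1$ on $K_L$ and supported within distance $c/4$ of $K_L$. On its support and at $t=0$ we have $b_+=1$, and $b^0=1$ wherever $\eta\ne0$. Therefore
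\[
\theta^2(Q(0)-\mathbf u)=\theta^2(1-\varphi_1)(Q(0)-\mathbf u)+\theta^2\varphi_1\eta\,(N-\mathbf u)+\mu^{-1}r\,\Pi^-+R,
\]
where $R\in hS(1)$ collects the correctors and
\[
r=\theta^2\varphi_1(1-\eta)(1-b_-)(1-\mu u_-).
\]
We estimate the contributions of the four terms to \eqref{eq:last}.

The first term is $O(\mu^{-1})$ and vanishes on $K$, so it contributes $O(M_K/\mu)=O(\mu)$. The second is bounded and supported in the layer, so it contributes $O(M_S)$. The fourth contributes $O(h)$.

In the third term, $r$ is slow of size $1$ by \eqref{eq:tame}, and is supported in $\{g\ge\ell\}$. Let $\widetilde\Pi(q)$ be $\Pi^-(q)$ times a slow cut-off with values in $[0,1]$, equal to $1$ on the support of $r$ and supported in a bounded part of $\{g\ge\ell/2\}$. Then $\op(r\Pi^-)=\widetilde\Pi\,\op(r)\,\widetilde\Pi+O(h^2)$. So the contribution of this term is at most
\[
C\mu^{-1}\big(\|\Pi^-\psi^\eps_0\|^2+h^2\big)\le C'\mu .
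\]

The left-hand side of \eqref{eq:last} is thus at most $C(\mu+M_S)$. Replacing $a$ by $-a$ gives the lower bound and completes the proof of Theorem~\ref{thm}. \qed

\appendix
\section{Proof of the Landau--Zener formula}

The limiting value below is the classical one \cite{Ze,Ma}. We compute it by Majorana's contour integral \cite{Ma}, see also \cite{KISN}.

\begin{proposition}\label{prop:LZ}
Let $\nu>0$, and let $\Pi(\tau)$ be the positive eigenprojector of the matrix $H(\tau)$ in \eqref{eq:LZ}. That equation has a solution $P_\infty$ with values in the rank one orthogonal projectors such that, uniformly in $\nu$,
\[
\tr(P_\infty\Pi)=\begin{cases}1+O(\tau^{-2}),&\tau>0,\\ 1-\e^{-\pi\nu^2}+O(\tau^{-2}),&\tau<0.\end{cases}
\]
\end{proposition}

\begin{proof}
Cut the plane along $\e^{-i\pi/4}\R_+$ and take $\arg x\in\,]-\pi/4,7\pi/4[$. Define
\[
\xi(\tau)=\e^{-i\tau^2/2}\int_{1+\e^{-i\pi/4}\R}\phi(x)\begin{pmatrix}-\nu/x\\1\end{pmatrix}\d x,\qquad
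\phi(x)=\e^{i\tau x-ix^2/4}\,x^{i\nu^2/2}.
\]
Then $i\xi'=H\xi$. The first row follows by differentiation, and the second is the identity $\int\phi'\,\d x=0$. In particular $|\xi|$ is constant.

Move the contour to the line $x=2\tau+\e^{-i\pi/4}r$, $r\in\R$, on which $\phi=\e^{i\tau^2-r^2/4}x^{i\nu^2/2}$. The factor $x^{i\nu^2/2}$ is bounded in the cut plane. For $\tau>0$ the cut is not met, and dominated convergence gives $\xi_1\to0$ and $|\xi_2|\to2\sqrt\pi$ as $\tau\to+\infty$. For $\tau<0$ the component $\xi_2$ acquires an integral along both sides of the cut. It is $O(1/|\tau|)$, because $|\e^{i\tau x}|=\e^{-|\tau||x|/\sqrt2}$ there. On the line, $\arg x\to\pi$, so $|\xi_2|\to2\sqrt\pi\,\e^{-\pi\nu^2/2}$ as $\tau\to-\infty$.

Put $P_\infty=\Id-\xi\xi^*/|\xi|^2$. The projector $\Pi$ tends to ${\rm diag}(1,0)$ at $+\infty$ and to ${\rm diag}(0,1)$ at $-\infty$. Hence $\tr(P_\infty\Pi)$ has the stated limits.

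For the rate, let $\Pi_1=i(2|H|)^{-2}[H,\Pi']$. Since $\Pi'$ is off-diagonal, $i[H,\Pi_1]=-\Pi'$, and so
\[
\frac{\d}{\d\tau}\tr\big(P_\infty(\Pi+\Pi_1)\big)=\tr(P_\infty\Pi_1').
\]
By homogeneity, $\Pi_1=O(|H|^{-2})$ and $\Pi_1'=O(|H|^{-3})$ with absolute constants. As $|H|\ge|\tau|$, integration from $\pm\infty$ finishes the proof.
\end{proof}

\end{document}
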